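\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{Constant terms along a line of rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a complex Laurent polynomial whose lowest and highest exponents are $-m<0<n$.
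Sturmfels's conjecture says that one of $f,f^2,\dots,f^{m+n}$ has a nonzero constant term.
We prove it when the exponents of $f$ are congruent modulo an integer $d$, coprime to $m$, which has a large prime power divisor.
For instance, $d$ may be any prime power with $d^2\ge m(m+n)$.
For each fixed $m$ and $M=(m+n)/d$, this covers all but finitely many $d$.
In the same range, we count the polynomials for which all $m+n$ powers are needed: there are $m^{M-1}$ of them, with multiplicity.

The main tool is a congruence.
Modulo $p$, the small roots of the kernel become linear up to a high order, and the $m$-th power of the excursion generating function becomes an explicit polynomial.

A sum of squares identity gives two further cases, with no condition on $d$: polynomials with real zeros, and trinomials with exponents in arithmetic progression.
We do not prove the conjecture in full.
\end{abstract}

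\section{Introduction}

A lattice walk with both upward and downward jumps can always come back to its starting altitude.
If the jumps carry complex weights, the returning walks of a given length may cancel each other, and it is no longer clear that anything remains.
Duistermaat and van der Kallen~\cite{DvdK} proved that something does: if
\[
 f(u)=a_{-m}u^{-m}+\dots+a_nu^n,\qquad m,n\ge1,\quad a_{-m}a_n\ne0,
\]
then the constant term $[u^0]f^\ell$ is nonzero for some $\ell\ge1$.
Their argument looks at the singularities of $\sum_\ell t^\ell\,[u^0]f^\ell$, and it does not say how long one has to wait.
Sturmfels~\cite{Sturmfels} asked for an effective version.
Erman, Smith, and V\'arilly-Alvarado~\cite{ESV} then linked this question to toric geometry and to the Eulerian numbers.

The generating functions involved are classical in lattice path enumeration.
Returning walks and nonnegative returning walks are related by an exponential formula, found in various forms by Bizley~\cite{Bizley}, Spitzer~\cite{Spitzer}, and Gessel~\cite{Gessel}.
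The kernel method expresses both in terms of the small roots of $1-tf(u)=0$; see Banderier and Flajolet~\cite{BaFl}.
We study these roots modulo a prime.
Reduction modulo a prime is a known way to show that moments do not vanish (see e.g.~\cite{EWZ}).
There the prime is chosen after the coefficients, whereas here it depends only on the exponents of $f$. This is what gives a uniform bound.

We use the following vocabulary.

\begin{Definition}
A Laurent polynomial $f$ as above has \emph{type} $(m,n)$.
It is \emph{doubly monic} if $a_{-m}=a_n=1$.
It encodes the directed walks with jumps $(1,j)$ of weight $a_j$, where the weight of a walk is the product of the weights of its jumps.
A \emph{bridge} goes from altitude $0$ to altitude $0$.
An \emph{excursion} is a bridge with no negative altitude.
\end{Definition}

Thus $[u^0]f^\ell$ is the total weight of the bridges of length $\ell$.

\begin{Definition}\label{def:period}
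A positive integer $d$ is a \emph{period} of $f$ if $\gcd(d,m)=1$ and all the exponents occurring in $f$ are congruent to $-m$ modulo $d$.
\end{Definition}

The coprimality is harmless.
If the exponents are congruent modulo $d$ and $e=\gcd(d,m)>1$, then $f(u)=f_1(u^e)$, and the powers of $f$ and of $f_1$ have the same constant terms.

\smallskip
Section~\ref{sec:slope} translates periodic bridges into paths ending on a line of rational slope.
Section~\ref{sec:problem} states Sturmfels's problem and the part of it that we solve.
Section~\ref{sec:kernel} derives a closed form for the excursions, and from it the congruence.
Section~\ref{sec:large} proves the conjecture for large periods and counts the extremal polynomials.
Section~\ref{sec:real} treats real zeros and trinomials, for all slopes.
Section~\ref{sec:concl} lists what remains open.

\section{From periodic bridges to a line of rational slope}\label{sec:slope}

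Let $f$ have type $(m,n)$ and period $d$.
Multiplying $f$ by a nonzero constant does not change which constant terms vanish, so we take $a_{-m}=1$.
Then $m+n=dM$ for an integer $M\ge1$, and
\begin{equation}\label{eq:P}
 f(u)=u^{-m}P(u^d),\qquad
 P(v)=1+x_1v+\dots+x_Mv^M=\prod_{l=1}^M(1-z_lv).
\end{equation}
For $k\ge1$, put
\begin{equation}\label{eq:C}
 C_k:=[v^{mk}]\,P(v)^{dk}\in\Z[x_1,\dots,x_M].
\end{equation}

\begin{proposition}[Periodic bridges end on a line of slope $m/d$]\label{prop:slope}
One has $[u^0]f^\ell=0$ if $d\nmid\ell$, and $[u^0]f^{dk}=C_k$.
This is the total weight of the paths from $(0,0)$ to $(dk,mk)$ with steps $(1,i)$ of weight $x_i$, where $0\le i\le M$ and $x_0=1$.
\end{proposition}

\begin{proof}
We use the linear map $(X,Y)\mapsto(X,dY-mX)$, of the kind used for rational slopes in~\cite[Section~2]{BaWa}.
It sends the step $(1,i)$ to the jump $(1,di-m)$, and the line $Y=(m/d)X$ to the horizontal axis.
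As $\gcd(d,m)=1$, the lattice points of this line are the points $(dk,mk)$.
\end{proof}

Replacing $P(v)$ by $P(\lambda v)$ multiplies each $z_l$ by $\lambda$, and $C_k$ by $\lambda^{mk}$.
We call this \emph{rescaling}.
In other words, $C_k$ is homogeneous of degree $mk$ when $x_i$ is given degree $i$.

\section{Sturmfels's problem}\label{sec:problem}

The next statement comes from Problem~2.11 of~\cite{Sturmfels}.
It is Conjecture~1 of~\cite{ESV}, where it is phrased in terms of ideals and supported by computations.

\begin{conjecture}[Sturmfels]\label{conj}
If $f\in\C[u,u^{-1}]$ has type $(m,n)$, then $[u^0]f^\ell\ne0$ for some $\ell$ with $1\le\ell\le m+n$.
\end{conjecture}

Call $f$ \emph{extremal} if it is doubly monic and $[u^0]f^\ell=0$ for $1\le\ell<m+n$.
Sturmfels also asked for the number of extremal polynomials.
For $m=1$ the equations are triangular, and $u^{-1}+u^n$ is the only one.
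Assuming the conjecture, Erman, Smith, and V\'arilly-Alvarado showed that the count with multiplicity is an Eulerian number.
In~\cite[Section~3]{ESV} they also study the polynomials of period $d$, but with the constant terms replaced by \emph{generic} equations of the same degrees.

By Proposition~\ref{prop:slope}, the conjecture for period $d$ says that $C_1,\dots,C_M$ cannot all vanish if $x_M\ne0$.
That is, the first $M$ lattice points after the origin on the line of slope $m/d$ cannot all have weight zero.
Table~\ref{tab} lists the cases proved here.
We know of no earlier proof for a family with $\min(m,n)\ge3$ and arbitrarily many free complex coefficients in which the bound $m+n$ is attained.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
hypothesis & first nonzero constant term & extremal polynomials\\
\hline
$d$ has a prime power divisor $q\ge mM$ & $\ell\le m+n$ & $m^{M-1}$, with multiplicity\\
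\hline
zeros of $P$ on a line through $0$ & $\ell\le 2d$ & none if $M\ge3$\\
\hline
$M=2$ & $\ell\le m+n$ & $\min(m,n)$, all simple\\
\hline
\end{tabular}
\caption{The cases of Sturmfels's problem solved in Sections~\ref{sec:large} and~\ref{sec:real}.}\label{tab}
\end{table}

\section{Kernel equation and a congruence for excursions}\label{sec:kernel}

In this section $x_1,\dots,x_M$ are indeterminates, and $m,d$ are coprime positive integers.
Define
\begin{equation}\label{eq:E}
 E(T):=\exp\Big(\sum_{k\ge1}\frac{C_k}{dk}\,T^k\Big).
\end{equation}
By the exponential formula mentioned in the introduction, $E(t^d)$ is the generating function of excursions.
Our proofs use only the definition~\eqref{eq:E}.

The kernel equation $1-tf(u)=0$ reads $u^m=tP(u^d)$.
Its $d$-th power, in the variables $v=u^d$ and $T=t^d$, is
\[
 v^m=T\,P(v)^d.
\]
Write $T=\tau^m$, and let $V(\tau)=\tau+\cdots$ be the unique formal power series such that
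\begin{equation}\label{eq:V}
 V=\tau\,P(V)^{d/m}.
\end{equation}
With $\omega=e^{2\pi i/m}$, the $m$ small roots are then the series $V(\omega^s\tau)$, for $0\le s<m$.
The following identity is a form of the product formula for excursions of~\cite{BaFl}.
We include its short proof.

\begin{proposition}[Closed form for the excursions]\label{prop:closed}
One has
\begin{equation}\label{eq:closed}
 E(\tau^m)^m=\prod_{s=0}^{m-1}P\big(V(\omega^s\tau)\big).
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$, the Lagrange--B\"urmann formula applied to~\eqref{eq:V} gives
\[
 [\tau^j]\log P(V(\tau))
 =\frac1j\,[v^{j-1}]\frac{P'}{P}\,P^{dj/m}
 =\frac{m}{dj^2}\,[v^{j-1}]\big(P^{dj/m}\big)'
 =\frac{m}{dj}\,[v^j]P^{dj/m}.
\]
Now replace $\tau$ by $\omega^s\tau$ and sum over $s$.
The terms with $m\nmid j$ disappear, and those with $j=mk$ are multiplied by $m$.
So the logarithm of the right-hand side of~\eqref{eq:closed} is $m\sum_{k\ge1}C_k\tau^{mk}/(dk)$, as required.
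\end{proof}

If $V(\tau)$ were equal to $\tau$, the product in~\eqref{eq:closed} would be a polynomial, which has a classical name.

\begin{Definition}
The \emph{Graeffe transform} of order $m$ of $P$ is
\[
 G(T):=\prod_{l=1}^M(1-z_l^mT)=1+h_1T+\dots+h_MT^M .
\]
Its coefficients $h_k$ belong to $\Z[x_1,\dots,x_M]$, and $G(\tau^m)=\prod_{s=0}^{m-1}P(\omega^s\tau)$.
\end{Definition}

Modulo a prime dividing the period, this is what happens up to a high order.
We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\begin{theorem}[Congruence for the excursions]\label{thm:cong}
Let $q=p^r$, with $p$ prime and $r\ge1$, be a divisor of $d$, and let $A=\Z_{(p)}[x_1,\dots,x_M]$.
Then $E(T)^m\in A[[T]]$, and
\[
 [T^k]\,E(T)^m\equiv[T^k]\,G(T)\pmod{pA}\qquad\text{whenever } mk\le q.
\]
\end{theorem}

\begin{proof}
Since $p\mid d$, we have $p\nmid m$, and so $\gamma=d/(qm)$ lies in $\Z_{(p)}$.
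The binomial coefficients $\binom{\gamma}{j}$ also lie in $\Z_{(p)}$, because they are $p$-adic limits of integers.
Hence $Q(v):=P(v)^\gamma$ belongs to $1+vA[[v]]$.
Equation~\eqref{eq:V} becomes $V=\tau\,Q(V)^q$, which shows that $V\in\tau A[[\tau]]$.

Taking $q$-th powers is additive modulo $p$, so $Q(v)^q\equiv1$ modulo $(p,v^q)$. Therefore
\[
 V(\tau)\equiv\tau\quad\text{modulo }(p,\tau^{q+1}).
\]
By~\eqref{eq:closed}, the series $E(\tau^m)^m$ has coefficients in $A[\omega]$, and
\[
 E(\tau^m)^m\equiv\prod_{s=0}^{m-1}P(\omega^s\tau)=G(\tau^m)\quad\text{modulo }(p,\tau^{q+1}).
\]
Both sides have coefficients in $\Q[x_1,\dots,x_M]$.
The ring $A[\omega]$ is free over $A$, with basis $1,\omega,\dots,\omega^{\varphi(m)-1}$.
So the elements of $A[\omega]$ with rational coefficients lie in $A$, and those of $pA[\omega]$ lie in $pA$.
\end{proof}

As a check, take $f=u^{-2}+u^3$, so that $m=2$, $d=q=5$, $P=1+v$, and $G=1-T$.
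Here $E=1+2T+23T^2+377T^3+\cdots$, and
\[
 E^2=1+4T+50T^2+846T^3+\cdots\equiv1-T+T^3+\cdots\pmod5.
\]
The congruence holds for $2k\le5$ and fails at the next index.

\section{Large periods}\label{sec:large}

Throughout this section, $m$ and $d$ are coprime and
\begin{equation}\label{eq:hyp}
 d\text{ is divisible by a power $q=p^r$ of a prime $p$, with $r\ge1$ and $q\ge mM$.}
\end{equation}
Our equations have rational coefficients.
The existence of a nonzero solution, the number of solutions, and their multiplicities are therefore the same over $\C$ and over the algebraic closure $\Qpbar$ of the $p$-adic field.
We work in $\Qpbar$.
Its ring of integers is $\Oc=\{y:|y|_p\le1\}$, and a bar denotes reduction to the residue field $\Fpbar$.
By rescaling, every $P\ne1$ can be \emph{normalized} so that $\max_l|z_l|_p=1$.

\begin{lemma}[Reduction of the equations]\label{lem:red}
Let $z_1,\dots,z_M\in\Oc$ and $0\le j\le M$.
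If $C_1=\dots=C_j=0$, then $\bar h_1=\dots=\bar h_j=0$.
Moreover, if $P$ is normalized, then $\bar h_1,\dots,\bar h_M$ are not all zero.
\end{lemma}

\begin{proof}
The $x_i$ lie in $\Oc$, so we may evaluate Theorem~\ref{thm:cong} at them.
By~\eqref{eq:E}, the coefficients of $T,\dots,T^j$ in $E^m$ vanish.
As $mj\le q$, we get $h_1,\dots,h_j\in p\Oc$.
If $P$ is normalized, some $\bar z_l$ is nonzero, and so $\bar G=\prod_l(1-\bar z_l^mT)$ is not constant.
\end{proof}

\begin{theorem}[Nonvanishing]\label{thm:main}
Under~\eqref{eq:hyp}, the only common zero of $C_1,\dots,C_M$ in $\C^M$ is $x_1=\dots=x_M=0$.
\end{theorem}

\begin{proof}
Otherwise there is a nonzero common zero over $\Qpbar$, which we normalize.
For $j=M$, the two assertions of Lemma~\ref{lem:red} contradict each other.
\end{proof}

\begin{corollary}[Sturmfels's conjecture for large periods]\label{cor:main}
Let $f$ have type $(m,n)$ and period $d$, and let $M=(m+n)/d$.
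Conjecture~\ref{conj} holds for $f$ unless $d$ divides $\lcm(1,2,\dots,mM-1)$.
In particular, it holds if $d$ is a prime power and $d^2\ge m(m+n)$.
The same statements hold with $m$ and $n$ exchanged.
\end{corollary}

\begin{proof}
Condition~\eqref{eq:hyp} fails exactly when $d$ divides this least common multiple.
If $d$ is a prime power, we may take $q=d$, and $d\ge mM$ means $d^2\ge m(m+n)$.
Now apply Proposition~\ref{prop:slope} and Theorem~\ref{thm:main}.
For the last statement, replace $u$ by $1/u$; note that $\gcd(d,n)=\gcd(d,m)=1$.
\end{proof}

We turn to the second half of Sturmfels's problem.
The extremal polynomials of type $(m,dM-m)$ and period $d$ are the solutions of
\begin{equation}\label{eq:extremal}
 C_1=\dots=C_{M-1}=0,\qquad x_M=1.
\end{equation}

\begin{theorem}[Enumeration of the extremal polynomials]\label{thm:count}
Assume~\eqref{eq:hyp}.
Then~\eqref{eq:extremal} has exactly $m^{M-1}$ complex solutions, counted with multiplicity.
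If $p\nmid M$, all of them are simple.
\end{theorem}

\begin{proof}
The case $M=1$ is trivial, so let $M\ge2$.

\emph{The count with multiplicity.}
By Theorem~\ref{thm:main} with $M-1$ in place of $M$, the polynomials $C_1,\dots,C_{M-1},x_M$ vanish together only at the origin.
They thus form a homogeneous system of parameters of the graded ring $\C[x_1,\dots,x_M]$, where $\deg x_i=i$.
This ring is Cohen--Macaulay, so it is a free module over $\C[C_1,\dots,C_{M-1},x_M]$.
Comparing Hilbert series, we find that its rank is the ratio of the products of the degrees:
\[
 \frac{m\cdot2m\cdots(M-1)m\cdot M}{1\cdot2\cdots M}=m^{M-1}.
\]
The quotient by $(C_1,\dots,C_{M-1},x_M-1)$ has this dimension, which proves the first claim.

\emph{The reduced system.}
Assume $p\nmid M$, and consider over $\Fpbar$ the system
\begin{equation}\label{eq:reduced}
 h_1=\dots=h_{M-1}=0,\qquad x_M=1.
\end{equation}
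From $x_M=(-1)^M\prod_l z_l$ we get $h_M=\varepsilon x_M^m$, where $\varepsilon=(-1)^{M(m+1)}$.
As $p\nmid M$, we can write
\[
 1+\varepsilon T^M=\prod_{l=1}^M(1-Y_lT)
\]
with distinct nonzero $Y_l\in\Fpbar$.
As $p\nmid m$, each $Y_l$ has $m$ distinct $m$-th roots.
Choose one of them, $z_l$, for each $l$.
The $m^M$ choices give distinct polynomials $P$, all with $G=1+\varepsilon T^M$, and hence with $x_M^m=1$.
Once $z_1,\dots,z_{M-1}$ are chosen, exactly one choice of $z_M$ gives $x_M=1$.
We thus obtain $m^{M-1}$ distinct solutions of~\eqref{eq:reduced}.

Each of these solutions is nondegenerate.
Indeed, consider the three maps
\[
 (z_l)\mapsto(x_i),\qquad (z_l)\mapsto(Y_l)=(z_l^m),\qquad (Y_l)\mapsto(h_k).
\]
Up to sign, their Jacobian determinants are $\prod_{l<l'}(z_l-z_{l'})$, $\prod_l mz_l^{m-1}$, and $\prod_{l<l'}(Y_l-Y_{l'})$.
None of these vanishes.
By the chain rule, the matrix $(\partial h_k/\partial x_i)_{k,i\le M}$ is invertible.
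Since $h_M$ depends only on $x_M$, the submatrix $(\partial h_k/\partial x_i)_{k,i<M}$ is invertible too.

\emph{Lifting.}
Put $H_k=[T^k]E^m$.
By~\eqref{eq:E}, the polynomials $H_1,\dots,H_{M-1}$ and $C_1,\dots,C_{M-1}$ generate the same ideal over $\Q$.
By Theorem~\ref{thm:cong}, each of these $H_k$ has coefficients in $\Z_{(p)}$ and reduces to $h_k$.
Hensel's lemma therefore lifts each of our solutions of~\eqref{eq:reduced} to a solution of~\eqref{eq:extremal} in a finite unramified extension of $\Q_p$.
These $m^{M-1}$ lifts are distinct.
By the first part, there are no other solutions, and each has multiplicity one.
\end{proof}

In particular, under~\eqref{eq:hyp}, the bound $m+n$ of Corollary~\ref{cor:main} is always attained.
When $p\nmid M$, the proof also labels the extremal polynomials by words of length $M-1$ over $m$ letters, namely the choices of $z_1,\dots,z_{M-1}$.
The number $m^{M-1}$ agrees with the generalized Eulerian number found in~\cite[Section~3]{ESV} for generic equations: for $m<d$, the recurrence given there is just multiplication by $m$.

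\section{Real zeros and other slopes}\label{sec:real}

Condition~\eqref{eq:hyp} forces the slope $m/d$ to be at most $1/M$.
We now allow any slope $0<m/d<M$, and we use positivity in place of a congruence.
The identity below is in the spirit of Schoenberg's integral representations of kernels of negative type~\cite{Schoenberg}.
For $S\subseteq\{1,\dots,N\}$, write $y_S=\prod_{i\in S}y_i$.

\begin{theorem}[A sum of squares]\label{thm:sos}
Let $1\le m\le N$ and $F(v)=v^{-m}\prod_{i=1}^N(1+y_iv)$. Then
\begin{equation}\label{eq:sos}
 \frac{4^m}{\binom{2m}{m}}\big([v^0]F\big)^2-[v^0]F^2
 =\sum_{1\le|R|\le m}\beta_{|R|}\Big(\sum_{S\supseteq R,\ |S|=m}y_S\Big)^2,
\end{equation}
where $R$ and $S$ range over subsets of $\{1,\dots,N\}$, and
\[
 \beta_i=\int_0^1s^{2i-2}(1-s^2)^{m-i}\,ds>0.
\]
\end{theorem}

\begin{proof}
Put $g(j)=4^j/\binom{2j}{j}$.
Below, $S$ and $S'$ range over the subsets of size $m$, so that $[v^0]F=\sum_Sy_S$.

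The constant term of $F^2$ is the coefficient of $v^{2m}$ in $\prod_i(1+2y_iv+y_i^2v^2)$.
It is the sum of $4^jy_U^2y_W$ over all $j$ and all disjoint sets $U,W$ with $|U|=m-j$ and $|W|=2j$.
For such $U$ and $W$, exactly $\binom{2j}{j}$ ordered pairs $(S,S')$ have intersection $U$ and symmetric difference $W$. Hence
\begin{equation}\label{eq:kernelg}
 [v^0]F^2=\sum_{S,S'}g(|S\setminus S'|)\,y_Sy_{S'}.
\end{equation}
Wallis's integral gives
\[
 g(j+1)-g(j)=\frac{g(j)}{2j+1}=\int_0^1(1-s^2)^j\,ds.
\]
Summing these increments, we get for $0\le j\le m$
\[
 g(m)-g(j)=\int_0^1\frac{(1-s^2)^j-(1-s^2)^m}{s^2}\,ds.
\]
Take $j=|S\setminus S'|=m-|S\cap S'|$. By the binomial theorem,
\[
 (1-s^2)^j=\sum_{R\subseteq S\cap S'}s^{2|R|}(1-s^2)^{m-|R|},
\]
and the term $R=\emptyset$ equals $(1-s^2)^m$. Therefore
\[
 g(m)-g(|S\setminus S'|)=\sum_{\emptyset\ne R\subseteq S\cap S'}\beta_{|R|}.
\]
Multiply by $y_Sy_{S'}$, sum over $(S,S')$, and use~\eqref{eq:kernelg}.
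\end{proof}

\begin{corollary}[Aligned zeros]\label{cor:real}
Let $f(u)=u^{-m}P(u^d)$ have type $(m,n)$ and period $d$.
If the zeros of $P$ lie on a line through the origin, then $f^d$ or $f^{2d}$ has a nonzero constant term.
In particular, if $f$ has only real zeros, then $f$ or $f^2$ has a nonzero constant term.
\end{corollary}

\begin{proof}
After rescaling, $P^d=\prod_{i=1}^{m+n}(1+y_iv)$ with real nonzero $y_i$.
Apply Theorem~\ref{thm:sos} to $F=v^{-m}P^d$, for which $[v^0]F=C_1$ and $[v^0]F^2=C_2$.
All terms on the right-hand side of~\eqref{eq:sos} are nonnegative, and those with $|R|=m$ are positive.
So $C_1=0$ implies $C_2<0$.
\end{proof}

For $M=2$, the first equation already forces the zeros to be aligned.
This solves both halves of Sturmfels's problem for trinomials with exponents in arithmetic progression.
By rescaling, it is enough to treat the doubly monic ones.

\begin{theorem}[Trinomials, for all slopes]\label{thm:tri}
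Let $\gcd(m,d)=1$, $0<m<2d$, and $n=2d-m$.
For every $a\in\C$, Conjecture~\ref{conj} holds for $f=u^{-m}+a\,u^{d-m}+u^{n}$.
Exactly $\min(m,n)$ values of $a$ make $f$ extremal, and they are simple roots of $C_1$.
\end{theorem}

\begin{proof}
Here $P=1+av+v^2$.
If $C_1=0$, the $m$-th derivative of $P^d$ vanishes at $0$.
This derivative is not constant, as $m<2d$.
By the Gauss--Lucas theorem, $0$ lies on the segment joining the two zeros of $P$.
Corollary~\ref{cor:real} then gives $C_2\ne0$.
Since $2d=m+n$, this is the first claim.

The polynomial $f$ is extremal if and only if $C_1=0$.
The power $a^\alpha$ occurs in $C_1$ exactly when $\alpha+2\delta=m$ and $\alpha+\delta\le d$ for some integer $\delta\ge0$.
So $C_1$ has degree $\min(m,2d-m)$ in $a$.

It remains to exclude a multiple root.
Put $b_j=[v^j]P^{d-1}$, so that $b_0=1$ and $b_{-1}=0$.
Differentiating $P^d$ with respect to $a$ and to $v$ gives
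\[
 \frac{\partial C_1}{\partial a}=d\,b_{m-1},\qquad mC_1=d\,(a\,b_{m-1}+2b_{m-2}).
\]
At a multiple root we would thus have $b_{m-1}=b_{m-2}=0$.
For $m\le2$, this contradicts $b_0=1$.
For $m\ge3$, we use the identity $P\cdot(P^{d-1})'=(d-1)P'P^{d-1}$, which reads
\[
 (j+1)b_{j+1}=a(d-1-j)b_j+(2d-1-j)b_{j-1}.
\]
For $j=m-2,\dots,1$ the factor $2d-1-j$ is positive.
We obtain in turn $b_{m-3}=\dots=b_0=0$, which is the same contradiction.
\end{proof}

For example, take $m=3$ and $d=7$, that is, $f=u^{-3}+au^4+u^{11}$.
Then $C_1=42a+35a^3$, so the extremal values are $a=0$ and $a=\pm i\sqrt{6/5}$.
Both Theorem~\ref{thm:count} and Theorem~\ref{thm:tri} apply, and both give three solutions.
Also, $[T]E^3=3C_1/7=18a+15a^3$ is congruent modulo $7$ to $h_1=a^3-3a$, as Theorem~\ref{thm:cong} says.

\section{Conclusion}\label{sec:concl}

For each pole order $m$ and each degree $M$, we proved Sturmfels's conjecture and counted the extremal polynomials for all periods $d$ outside an explicit finite set.
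For $M=2$ there is no exception.
The general case, which is the case $d=1$, remains open.

Any extension of the method will have to choose its prime with care.
Consider
\[
 f=u^{-2}+au^{-1}+bu-ab\,u^2+u^3,
\]
and put $X=a^2b$ and $Y=a^5$.
The constant terms of $f$ and $f^2$ vanish, and a direct expansion gives
\[
 a^4[u^0]f^3=3(X^2-XY+2Y),\qquad a^2[u^0]f^4=4(3X-3X^2+Y).
\]
If $[u^0]f^3=0$, one also finds $[u^0]f^5=10(1+2X)$.
For $X=-1/2$ and $Y=9/4$, the last two expressions are zero, and $X^2-XY+2Y=47/8$.
So the conjecture fails for type $(2,3)$ in characteristic $47$, although this prime is much larger than $m+n$.

We end with three questions.
\begin{itemize}
\item Can the condition $q\ge mM$ be replaced by a condition on the size of $d$ that is polynomial in $m$ and $M$ and does not involve the factorization of $d$?
\item Are the solutions in Theorem~\ref{thm:count} still simple when $p$ divides $M$?
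\item Is there an analogue of~\eqref{eq:sos} for arbitrary trinomials, or one involving $C_1,C_2,C_3$ that would settle $M=3$ for all slopes?
\end{itemize}

\end{document}
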